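\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\Far}{\operatorname{Far}}

\begin{document}

\title{On $p$-spread measures and three values of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Li's fractional discrete convexity theorem, with the same constant.
To a family of sets we attach a polynomial whose coefficients are squares, and we evaluate it at three points.
The proof needs no Fourier basis, operator, or second-moment inequality.
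The same expansion also gives direct proofs of Li's weak smallness and coupling theorems.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\subsection{Background and main results}
Talagrand asked whether a bounded number of unions from a large family of sets must cover everything outside an explicitly small class \cite[Conjecture~7.1]{Talagrand2010}.
Li \cite{Li2026} settled the fractional form of this question \cite[Conjecture~7.2]{Talagrand2010} by a spectral argument, showing that unions of two sets suffice.
A preprint of OpenAI \cite{OpenAI2026} has since treated the integral form using unions of $2^{75}$ sets; its corollary for two sets takes Li's theorem as an input.
The purpose of this paper is to simplify the proof of Li's theorem.

Throughout, $N\ge1$, $[N]=\{1,\ldots,N\}$, $p\in(0,1)$, and $q=1-p$.
The measure $\mu_p$ on $2^{[N]}$ gives a set $A$ the mass $p^{|A|}q^{N-|A|}$.
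For $\cA\subseteq2^{[N]}$, put
\[
  \Far_2(\cA)=\{S\subseteq[N]: S\nsubseteq A\cup B\text{ for all }A,B\in\cA\}.
\]
The following two notions come from \cite{Talagrand2010}.

\begin{definition}
A probability measure $\nu$ on $2^{[N]}$ is \emph{$p$-spread} if
\[
  \nu(\{S:I\subseteq S\})\le p^{|I|}\qquad\text{for all }I\subseteq[N].
\]
A family $\cX\subseteq2^{[N]}$ is \emph{weakly $p$-small} if some nonnegative numbers $(w_I)_{I\subseteq[N]}$ satisfy $\sum_{I\subseteq S}w_I\ge1$ for all $S\in\cX$ and $\sum_Iw_Ip^{|I|}\le1/2$.
\end{definition}

Here is the main theorem of \cite{Li2026}, followed by its companion for weak smallness.

\begin{theorem}[Li]\label{thm:main}
Suppose that $\cA\subseteq2^{[N]}$ and that $\nu(\Far_2(\cA))=1$ for some $p$-spread measure $\nu$. Then
\[
  \mu_p(\cA)\le\frac{1-p}{2-p}.
\]
\end{theorem}

\begin{theorem}[Li]\label{thm:weak}
For every $\cA\subseteq2^{[N]}$ with $\mu_p(\cA)\ge(2-2p)/(3-2p)$, the family $\Far_2(\cA)$ is weakly $p$-small.
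\end{theorem}

Both are proved in Section~\ref{sec:proof}, which quotes no outside result.
Section~\ref{sec:coupling} is a supplement, in which we apply the same expansion to Li's coupling theorem.

\begin{theorem}[Li]\label{thm:coupling}
A random set $X\subseteq[N]$ with a $p$-spread law can be coupled with two random sets $R_1,R_2$, each of law $\mu_p$, so that $X\subseteq R_1\cup R_2$.
\end{theorem}

\subsection{Proof strategy}
The joint law of two Bernoulli-$p$ bits is determined by their covariance $t$.
Three values of $t$ stand out:
\[
\begin{array}{c|ccc|l}
 \text{covariance} & (1,1) & (1,0),\ (0,1) & (0,0) & \text{the two bits are}\\ \hline
 t    & p^2+t & pq-t & q^2+t & \\
 0    & p^2   & pq   & q^2   & \text{independent}\\
 pq   & p     & 0    & q     & \text{equal}\\
 -q^2 & p-q   & q    & 0     & \text{never both zero}
\end{array}
\]
Sample two sets coordinate by coordinate, using covariance $t_i$ at coordinate $i$, and let $\Phi(t)$ be the probability that both belong to $\cA$.
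Write $a=\mu_p(\cA)$.
Independent sets give $\Phi=a^2$, equal sets give $\Phi=a$, and sets forced to cover some $S\in\Far_2(\cA)$ give $\Phi=0$.
For $p<1/2$ the last row is not a probability law, but $\Phi$ is a polynomial and can be evaluated there all the same.

The coefficients of $\Phi$ are nonnegative.
Lowering the covariances on $S$ from $0$ to $-q^2$ loses $a^2$, so raising them from $0$ to $q^2$ gains at least $a^2$.
When $S$ is $p$-spread, raising every covariance from $0$ to $pq^2$ then gains at least $a^2$ as well.
Yet going all the way to $pq$ gains only $a-a^2$, so $a$ cannot be large.

\subsection{Relation to earlier proofs}
Li's proof \cite[Section~2]{Li2026} builds on Friedgut \cite{Friedgut2008} and on Ellis, Filmus, and Friedgut \cite{EFF2012}.
It introduces the $p$-biased Fourier basis, constructs an operator from a vanishing kernel, diagonalizes the operator, and applies a Hoffman-type bound.

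Park and Talagrand \cite{PT2026} present a second-moment proof, which they attribute to an AI model.
It extends the Fourier expansion of a hereditary family to $\mathbb R^N$ and computes two moments at an auxiliary random point.
It then uses a vanishing lemma for the extension, the Cauchy--Schwarz inequality, and a pairing of sets with their complements.
Fang and Wang \cite{FW2026} use a related kernel and two Fourier bases.
These two papers also establish projection and domination inequalities, which we do not reprove.

The calculation closest to ours is in \cite[Section~3]{OpenAI2026}.
There Li's kernel, multiplied by the Bernoulli masses, is written as a product measure minus a parity term; for two sets this is the last row of our table.
Expanding the product gives the alternating identity behind \eqref{eq:lower} below (stated there for $32$ sets), and we claim no novelty for that step.
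The total weight of the terms is then bounded by a separate argument, which sets up the biased Fourier basis, identifies each term with a rescaled Fourier coefficient, and invokes Parseval's identity.

Our simplification is to make the size of the parity term a variable.
One expansion then gives both the lower and the upper bound, for the same reason: an entry of the table vanishes.
This removes the orthogonal expansion on which all four papers rely, and no new tool takes its place.
The underlying weights are still Li's (see Remark~\ref{rem:fourier}), and $\Phi$ is a multivariate form of the familiar noise stability \cite{BKS1999,ODonnell2014}, whose coefficients are well known to be nonnegative.
The gain lies in how little has to be constructed and checked.

\section{Proof of fractional discrete convexity}\label{sec:proof}
For $A\subseteq[N]$, let $(m_i(A),\varepsilon_i(A))$ be $(p,1)$ if $i\in A$ and $(q,-1)$ if $i\notin A$.

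\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $a=\mu_p(\cA)$, and for $t\in\mathbb R^N$ define
\[
  \Phi(t)=\sum_{A,B\in\cA}\ \prod_{i\in A\cap B}(p^2+t_i)
  \prod_{i\in A\mathbin{\triangle}B}(pq-t_i)
  \prod_{i\notin A\cup B}(q^2+t_i).
\]
The factor at coordinate $i$ equals $m_i(A)m_i(B)+\varepsilon_i(A)\varepsilon_i(B)t_i$.
On multiplying out, the sums over $A$ and $B$ separate:
\begin{equation}\label{eq:squares}
  \Phi(t)=\sum_{I\subseteq[N]}d_I^2\prod_{i\in I}t_i,
  \qquad\text{where}\quad
  d_I=\sum_{A\in\cA}\ \prod_{i\in I}\varepsilon_i(A)\prod_{i\notin I}m_i(A).
\end{equation}
We evaluate $\Phi$ at three points.

First, $\Phi(0)=d_\varnothing^2=a^2$.

Second, take $t_i=pq$ for all $i$.
The terms with $A\ne B$ vanish, and the term with $A=B$ is $p^{|A|}q^{N-|A|}$.
So $\Phi(t)=a$, and
\begin{equation}\label{eq:upper}
  \sum_{I\ne\varnothing}p^{|I|}q^{2|I|}d_I^2
  \le q\sum_{I\ne\varnothing}(pq)^{|I|}d_I^2=q(a-a^2).
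\end{equation}

Third, for $S\in\Far_2(\cA)$, take $t_i=-q^2$ on $S$ and $t_i=0$ elsewhere.
Every pair $A,B\in\cA$ leaves some $i\in S$ uncovered, and the factor at that $i$ is zero.
So $\Phi(t)=0$, and
\begin{equation}\label{eq:lower}
  a^2=-\sum_{\varnothing\ne I\subseteq S}(-q^2)^{|I|}d_I^2
  \le\sum_{\varnothing\ne I\subseteq S}q^{2|I|}d_I^2.
\end{equation}

Now average \eqref{eq:lower} over $S\sim\nu$.
Each $I$ appears with probability at most $p^{|I|}$, so \eqref{eq:upper} gives $a^2\le q(a-a^2)$.
Hence $a\le q/(1+q)=(1-p)/(2-p)$.
\end{proof}

Neither \eqref{eq:upper} nor \eqref{eq:lower} involves $\nu$, so both hold for every family $\cA$.
They supply the weights for Theorem~\ref{thm:weak} directly, without linear-programming duality.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Here $a\ge2q/(1+2q)>0$.
Set $w_\varnothing=0$ and $w_I=q^{2|I|}d_I^2/a^2$ for $I\ne\varnothing$.
By \eqref{eq:lower}, $\sum_{I\subseteq S}w_I\ge1$ for all $S\in\Far_2(\cA)$.
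By \eqref{eq:upper}, $\sum_Iw_Ip^{|I|}\le q(1-a)/a\le1/2$.
\end{proof}

\begin{remark}\label{rem:fourier}
The number $(pq)^{|I|/2}d_I$ is the $p$-biased Fourier coefficient at $I$ of the indicator of $\cA$.
Thus the second evaluation recovers Parseval's identity for this indicator, and the third recovers the vanishing of Li's quadratic form.
The proof does not use these identifications.
\end{remark}

\section{Proof of coupling theorem}\label{sec:coupling}
Like Li \cite[Section~3]{Li2026}, we reduce Theorem~\ref{thm:coupling} to an inequality between expectations by Farkas' lemma.
Li proves that inequality using thinning, tensor powers, conditioning, and the law of large numbers.
We integrate over level sets instead.

Write $d_I(\cA)$ for the numbers in \eqref{eq:squares}, and define
\[
  G_\cA(S)=\bigl(1-\mu_p(\cA)\bigr)^2+\sum_{\varnothing\ne I\subseteq S}q^{2|I|}d_I(\cA)^2\ge0.
\]
For hereditary $\cA$, this is the majorant of Fang and Wang \cite[Proposition~3.3]{FW2026} for the complement of $\cA$, at retention probability $1/2$.
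(Their domination theorem, applied to two random halves of $X$, is another route to Theorem~\ref{thm:coupling}.)

\begin{lemma}\label{lem:two}
Let $\cA,\cB\subseteq2^{[N]}$.
\begin{enumerate}
\item If $\nu$ is $p$-spread, then $\EE_\nu G_\cA\le1-\mu_p(\cA)$.
\item If $S\nsubseteq A\cup B$ for all $A\in\cA$ and $B\in\cB$, then $G_\cA(S)+G_\cB(S)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=\mu_p(\cA)$ and $b=\mu_p(\cB)$.
Spreadness and \eqref{eq:upper} give
\[
  \EE_\nu G_\cA\le(1-a)^2+q(a-a^2)\le1-a.
\]
For the second claim, let $B$ range over $\cB$ in the definition of $\Phi$.
The coefficients in \eqref{eq:squares} become $d_I(\cA)d_I(\cB)$, and the third evaluation gives
\[
  2ab=-2\sum_{\varnothing\ne I\subseteq S}(-q^2)^{|I|}d_I(\cA)d_I(\cB)
  \le\sum_{\varnothing\ne I\subseteq S}q^{2|I|}\bigl(d_I(\cA)^2+d_I(\cB)^2\bigr).
\]
Therefore $G_\cA(S)+G_\cB(S)\ge(1-a)^2+(1-b)^2+2ab=1+(1-a-b)^2\ge1$.
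\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
We seek nonnegative masses on the triples $(S,A,B)$ with $S\subseteq A\cup B$, having marginals $\nu,\mu_p,\mu_p$, where $\nu$ is the law of $X$.
Farkas' lemma \cite[Chapter~7]{Schrijver1986} states that a finite linear system $M\pi=v$ has a solution $\pi\ge0$ if and only if $v^{\mathsf T}u\ge0$ whenever $M^{\mathsf T}u\ge0$.
Writing $u=(-h,f,g)$, we must therefore show that
\[
  \EE_\nu h\le\EE_{\mu_p}f+\EE_{\mu_p}g
\]
for all $h,f,g\colon2^{[N]}\to\mathbb R$ such that $h(S)\le f(A)+g(B)$ whenever $S\subseteq A\cup B$.
Adding constants to $f$ and $g$, and their sum to $h$, we may assume $f,g\ge0$.

Let $\cA_s=\{f<s\}$ and $\cB_s=\{g<s\}$.
For $0<s<h(S)$, no union of a member of $\cA_s$ and a member of $\cB_{h(S)-s}$ contains $S$.
Lemma~\ref{lem:two}(2) gives $G_{\cA_s}(S)+G_{\cB_{h(S)-s}}(S)\ge1$.
Integrating over these $s$ yields
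\[
  h(S)\le\int_0^\infty\bigl(G_{\cA_s}(S)+G_{\cB_s}(S)\bigr)\,ds,
\]
which also holds trivially when $h(S)\le0$.
By Lemma~\ref{lem:two}(1),
\[
  \EE_\nu h\le\int_0^\infty\bigl(\mu_p(f\ge s)+\mu_p(g\ge s)\bigr)\,ds
  =\EE_{\mu_p}f+\EE_{\mu_p}g.\qedhere
\]
\end{proof}

\end{document}
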